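\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dout}{\mathbf{D}_{\rm out}}

\begin{document}

\title{Input Localization and the Degrees of Freedom of Broadcast Channels with Hybrid CSIT: Three Users and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the broadcast channel with hybrid channel state information at the transmitter (CSIT), the channel of each receiver is known to the transmitter instantaneously, with a delay, or not at all. For three single-antenna receivers, Lashgari, Tandon and Avestimehr found the degrees of freedom (DoF) region of linear schemes and left the region for arbitrary codes open. This paper determines it for all 27 CSIT patterns, and shows that linear schemes are optimal. The converse is an outer bound for any number of receivers. It is obtained by localizing the input to compare receivers that are not statistically equivalent. The same bound gives the DoF region of a class of $K$-user multi-antenna channels in which one receiver supplies delayed CSIT. Together with a new scheme, it also shows that two receivers with instantaneous CSIT and two with delayed CSIT have exactly $22/9$ sum DoF, a value that was not known even for linear schemes.
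\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ transmitter} with $M$ antennas sends independent messages to $K$ receivers. Receiver $k$ has $N_k$ antennas, and at time $t$ it observes
\begin{equation}
Y_k(t)=H_k(t)X(t)+Z_k(t), \label{eq:model}
\end{equation}
where $X(t)\in\mathbb{C}^M$ is the input, $H_k(t)$ is an $N_k\times M$ fading matrix, and $Z_k(t)$ is Gaussian noise. The feedback from each receiver is of one of three kinds: perfect and instantaneous (P), delayed (D), or absent (N). The resulting model is the broadcast channel (BC) with hybrid CSIT. A word such as PDD lists the kinds of the receivers.

For two single-antenna receivers, the DoF region is known for every pattern \cite{MAT,Alt,AIS}. For three such receivers and $M\ge3$, Amuru, Tandon and Shamai \cite{ATS} gave schemes with sum DoF $9/4$ for PPD and $9/5$ for PDD. The outer bounds of \cite{MV,RHC} give only $7/3$ and $17/9$. Lashgari, Tandon and Avestimehr \cite{LTA} then found the three-user region under the restriction to linear precoding. For linear schemes with $K$ users, they also found the sum DoF when one receiver is of kind D, and bounded it to within $1/2$ when there are at least as many P receivers as D receivers. Their converse counts ranks and does not apply to other codes. To our knowledge, the unrestricted three-user region has remained open.

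Our converse resembles {\em interference localization}, which Vaze and Varanasi \cite{VV} introduced for interference networks with no CSIT. Their argument has two parts. First, the interference at one receiver is shown to be small once a suitable part of the observation is given. Second, this conditional bound is transferred to another receiver, at the price of a ratio of antenna numbers. The transfer uses the statistical equivalence of the receive antennas. A P receiver is not equivalent to any other receiver, because the input can be matched to its channel.

We therefore localize the interference in the {\em input} space. We show that the outputs of a set of D receivers confine the input to a cube of random size, and that the entropy of those outputs pays for the size of the cube. A cube limits what every other receiver can learn, whatever the transmitter knows about that receiver. The estimate behind this step is a collision bound of the kind used in the aligned image sets method of Davoodi and Jafar \cite{AIS} and in projection theorems \cite{FH}.

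The result is an outer bound for every $K$ that holds for arbitrary codes. It settles the three-user problem. It also gives the region of multi-antenna channels with one D receiver and any number of P receivers, and it gives the sum DoF of PPDD. We do not solve the problem for every $K$: with at least one P receiver, at least two D receivers, and four or more of these in total, the full region remains open.

Section \ref{sec:model} gives the model and the theorems. Section \ref{sec:outer} proves the outer bound and relates it to earlier converses. Sections \ref{sec:one} and \ref{sec:sum} contain the coding schemes, and Section \ref{sec:end} concludes.

\section{Channel Model, Definitions, and Main Results}\label{sec:model}

In (\ref{eq:model}), the entries of all channel matrices and noise vectors are i.i.d.\ $\mathcal{CN}(0,1)$ across antennas, receivers and time. The receivers know all channel matrices. They are partitioned into sets $\cP$, $\cD$ and $\cN$ according to their kind, and we put $p=|\cP|$ and $q=|\cD|$. For a set $S$ of receivers, $N_S=\sum_{k\in S}N_k$, and $H_S$ and $Y_S$ are the stacked channels and outputs. Logarithms are to base 2.

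The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$. In a code of length $n$, the input $X(t)$ is an arbitrary function of the messages, of $H_\cP(1),\dots,H_\cP(t)$, and of $H_\cD(1),\dots,H_\cD(t-1)$. The power constraint is $\frac1n\sum_t\E\|X(t)\|^2\le\rho$. A rate tuple is achievable if the error probability can be made to vanish as $n\to\infty$.

The DoF region $\mathbf{D}$ is the closure of the set of $d\in\mathbb{R}_+^K$ for which there are achievable tuples $R(\rho)$ with $\liminf_{\rho\to\infty}R_k(\rho)/\log\rho\ge d_k$ for all $k$. The sum DoF $d_\Sigma$ is the maximum of $\sum_kd_k$ over $\mathbf{D}$.

\subsection{Some Definitions}

We use two conditions on the antenna numbers:
\begin{itemize}
\item[(A)] $N_i\le N_k$ for all $i\in\cN$ and $k\notin\cN$;
\item[(B)] $M\ge N_{\cP\cup\cD}$ and $M\ge\max_kN_k$.
\end{itemize}
With single-antenna receivers, (A) is automatic and (B) reads $M\ge p+q$.

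\begin{definition}[weights]
Let $(k_1,\dots,k_m)$ be an ordering of $\cP\cup\cD$. Let $s_l$ be the total number of antennas of the D receivers among $k_1,\dots,k_{l-1}$. The weight of position $l$ is
\begin{equation}
w_l=\frac{1}{s_l+N_{k_l}}\prod_{j<l:\;k_j\in\cP}\frac{s_j}{s_j+N_{k_j}}. \label{eq:weights}
\end{equation}
\end{definition}

If $k_1\in\cP$, only the first weight is nonzero. With single antennas, the ordering D,P,D,D has weights $1,\frac12,\frac14,\frac16$.

\begin{definition}
$\Dout$ is the set of $d\in\mathbb{R}_+^K$ such that, for every ordering of $\cP\cup\cD$,
\begin{equation}
\sum_{i\in\cN}\frac{d_i}{N_i}+\sum_{l=1}^{m}w_l\,d_{k_l}\le1. \label{eq:region}
\end{equation}
\end{definition}

Throughout, $\epsilon(\rho)=\log(2+\log(1+\rho))$. This function is increasing, concave, at least $1$, and $o(\log\rho)$. The letter $c$ denotes constants that depend only on the antenna numbers.

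\subsection{Main Results}

\begin{theorem}\label{thm:outer}
Assume (A). For every $M$, every achievable rate tuple and every ordering of $\cP\cup\cD$,
\[
\sum_{i\in\cN}\frac{R_i}{N_i}+\sum_{l=1}^m w_lR_{k_l}\le\log(1+\rho)+c\,\epsilon(\rho).
\]
Consequently $\mathbf{D}\subseteq\Dout$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:outer}.
\end{IEEEproof}

The first case of equality allows any number of receivers.

\begin{theorem}\label{thm:one}
Assume (A) and (B). If $q\le1$, then $\mathbf{D}=\Dout$.
\end{theorem}
\begin{IEEEproof}
Theorem \ref{thm:outer} is the converse. Achievability is proved in Section \ref{sec:one}.
\end{IEEEproof}

The next theorem contains the solution of the three-user problem.

\begin{theorem}\label{thm:three}
Let all receivers have one antenna, and let $M\ge p+q$. If $p+q\le3$, then $\mathbf{D}=\Dout$ for any number of N receivers. In particular, for $K=3$ and $M\ge3$, linear schemes achieve the DoF region under every CSIT pattern.
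\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:outer}, only achievability is needed. Give each $i\in\cN$ a fraction $d_i$ of the time. By the form of (\ref{eq:region}), it then suffices to treat $\cN=\emptyset$.

Theorem \ref{thm:one} covers $q\le1$. For DD and DDD, $\Dout$ is given by $\sum_l d_{k_l}/l\le1$ for all orderings, and this region is achieved in \cite{MAT}. For PDD with $\cP=\{1\}$, $\Dout$ is given by $d_1\le1$ and
\[
d_i+\frac{d_1}{2}+\frac{d_j}{4}\le1,\qquad d_i+\frac{d_j}{2}+\frac{d_1}{3}\le1,
\]
for $\{i,j\}=\{2,3\}$. By \cite[Theorem 1]{LTA}, this polytope is the closure of the set of points attained by linear schemes that satisfy the rank condition of Lemma \ref{lem:linear} below. That lemma completes the proof.
\end{IEEEproof}

Thus the sum DoF of PPD is $9/4$, and that of PDD is $9/5$, for arbitrary codes. The last theorem concerns larger networks with several D receivers.

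\begin{theorem}\label{thm:sum}
Let all receivers have one antenna, let $M\ge p+q$, and let $\cN$ be arbitrary.
\begin{itemize}
\item[(i)] If $p\ge q\ge1$, then
\[
p+2^{-p}\le d_\Sigma\le p+\frac{q}{2^p+\sum_{j=2}^q1/j}.
\]
\item[(ii)] If $p=q=2$, then $d_\Sigma=22/9$.
\item[(iii)] If $p=1$ and $q=3$, then $64/31\le d_\Sigma\le29/14$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:sum}.
\end{IEEEproof}

The pattern DDDD is solved in \cite{MAT}. Hence, for four single-antenna receivers and $M\ge4$, the sum DoF is now known for every pattern except PDDD. There the two bounds differ by less than $0.007$.

\section{Proof of Theorem \ref{thm:outer}: The Outer Bound}\label{sec:outer}

\subsection{Localization in the Input Space: An Intuitive Explanation}

Take PPD with single antennas, and let receiver 3 be the D receiver. The interference at receiver 3 occupies at most $1-d_3$ dimensions. Suppose that receivers 1 and 3 together always see at most twice as many dimensions as receiver 3 alone. Then, given $W_3$, they see at most $2(1-d_3)$ dimensions. The message $W_1$ uses $d_1$ of these. What remains includes the interference that $W_2$ causes at receiver 3, and by the same principle this is at least $d_2/2$. Therefore
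\[
d_3+\frac{d_1}{2}+\frac{d_2}{4}\le1.
\]

For linear schemes, the factor two follows from a dichotomy. In each slot, either the input is determined by the past outputs of receiver 3, or receiver 3 obtains a new equation almost surely. For a general code the input may be partly determined, and the dichotomy fails.

We replace it by a statement about scale. There is a cube of side $2^r$ around the input such that the D receivers can essentially identify the cube, and each of their antennas collects a further $2r$ bits from inside it. No antenna, including one whose channel is known to the transmitter, can collect much more than $2r$ bits from inside the cube.

\subsection{Main Proof}

Step I applies Fano's inequality. Step II proves the localization lemma and uses it to compare receivers. Step III combines the comparisons along an ordering.

Fix a code of length $n$, and let $\bH$ be the collection of all channel matrices in the block. For a set $S$ of receivers and a set $\cA$ of message indices, define
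\[
J(S|\cA)=I(W_1,\dots,W_K;Y_S^n\mid W_\cA,\bH).
\]
The input is a function of the messages and $\bH$, so
\[
J(S|\cA)=h(Y_S^n\mid W_\cA,\bH)-nN_S\log(\pi e).
\]
Note that $J$ is nonnegative and increasing in $S$. Put $\bar J(S|\cA)=J(S|\cA)/(nN_S)$. We write $S+k$ for $S\cup\{k\}$. We write $a\lesssim b$ if $a\le b+c\,\epsilon(\rho)+o(1)$ as $n\to\infty$.

\underline{Step I:} Let $k\notin\cA$. Give $W_\cA$ and the outputs of any set $S$ to receiver $k$. Fano's inequality gives
\begin{equation}
R_k\lesssim\tfrac1n\big[J(S+k|\cA)-J(S+k|\cA+k)\big]. \label{eq:fano}
\end{equation}
The Gaussian entropy bound, the inequality $1+ab\le(1+a)(1+b)$ and Jensen's inequality give, for every receiver $k$,
\begin{equation}
\bar J(k|\emptyset)\le\log(1+\rho)+c. \label{eq:single}
\end{equation}

\underline{Step II:} Identify $\mathbb{C}^M$ with $\mathbb{R}^{2M}$. A {\em dyadic cube of scale $r$}, where $r\in\{0,1,\dots\}$, is a set $2^r(z+[0,1)^{2M})$ with $z\in\mathbb{Z}^{2M}$.

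Suppose a random variable $U$ determines an $N'\times M$ matrix $G$ and a dyadic cube, of scale $r$, that contains $X$. Let $Z'\sim\mathcal{CN}(0,I)$ be independent of $(X,U)$. Subtract from $GX+Z'$ the image under $G$ of the center of the cube. Given $U$, each entry of the result has second moment at most $4^r(1+M\|G\|_F^2)$. Hence
\begin{multline}
I(X;GX+Z'\mid U)\\ \le2N'\E r+N'\log\big(1+M\E\|G\|_F^2\big). \label{eq:cube}
\end{multline}

\begin{lemma}[Localization]\label{lem:loc}
Let $\E\|X\|^2\le\rho$, let $V$ be arbitrary, and let $Y=HX+Z$. Suppose that $H\in\mathbb{C}^{N\times M}$ and $Z\in\mathbb{C}^N$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries, and that $H$, $Z$ and $(X,V)$ are independent. Then there is a dyadic cube $Q\ni X$, which is a function of $(X,V)$ and whose scale we call $r$, such that
\begin{align}
\mathsf{H}(Q|V)+2N\E r&\le I(X;Y|V,H)+c\,\epsilon(\rho), \label{eq:loc1}\\
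\mathsf{H}(Q|V,H,Y)&\le c\,\epsilon(\rho). \label{eq:loc2}
\end{align}
Here $\mathsf{H}$ denotes discrete entropy.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The next lemma transfers this bound to a receiver whose channel may be correlated with the input.

\begin{lemma}\label{lem:transfer}
In the setting of Lemma \ref{lem:loc}, let $Y'=GX+Z'$. Here $G$ is an $N'\times M$ function of $V$ with $\E\|G\|_F^2\le N'M$, and $Z'\sim\mathcal{CN}(0,I)$ is independent of everything else. Then
\begin{equation}
I(X;Y'|V,H,Y)\le\frac{N'}{N}I(X;Y|V,H)+c\,\epsilon(\rho). \label{eq:tr1}
\end{equation}
If $N'\ge N$, then also
\begin{equation}
I(X;Y'|V)\le\frac{N'}{N}I(X;Y|V,H)+c\,\epsilon(\rho). \label{eq:tr2}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Reveal $Q$ and use (\ref{eq:cube}). The left side of (\ref{eq:tr1}) is at most
\[
\mathsf{H}(Q|V,H,Y)+2N'\E r+c.
\]
Bound the first term by (\ref{eq:loc2}) and the second by (\ref{eq:loc1}).

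Likewise, the left side of (\ref{eq:tr2}) is at most $\mathsf{H}(Q|V)+2N'\E r+c$. If $N'\ge N$, this is at most $N'/N$ times the left side of (\ref{eq:loc1}), plus $c$.
\end{IEEEproof}

We now pass from one slot to the whole block.

\begin{lemma}\label{lem:block}
For every $\cA$, the following hold.
\begin{itemize}
\item[(a)] If $\emptyset\ne S\subseteq\cD$ and $k\notin S$, then $\bar J(S+k|\cA)\lesssim\bar J(S|\cA)$.
\item[(b)] If $i\in\cN$, $k\ne i$ and $N_k\ge N_i$, then $\bar J(k|\cA)\lesssim\bar J(i|\cA)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We apply Lemma \ref{lem:transfer} in each slot, with power $\rho_t=\E\|X(t)\|^2$. By concavity, $\sum_t\epsilon(\rho_t)\le n\epsilon(\rho)$.

(a) Let $V_t$ consist of $W_\cA$, $Y_S^{t-1}$, all channel matrices before time $t$, and the matrices $H_j(t)$ with $j\notin S$. Since $S\subseteq\cD$, the matrix $H_S(t)$ is independent of $(X(t),V_t)$. Later channel matrices are independent of everything up to time $t$, so
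\[
J(S|\cA)=\sum_tI\big(X(t);Y_S(t)\mid V_t,H_S(t)\big).
\]
By the chain rule, and because conditioning reduces entropy,
\begin{multline*}
J(S+k|\cA)-J(S|\cA)\\
\le\sum_tI\big(X(t);Y_k(t)\mid V_t,H_S(t),Y_S(t)\big).
\end{multline*}
By (\ref{eq:tr1}), the right side is at most $(N_k/N_S)J(S|\cA)+nc\,\epsilon(\rho)$. This proves (a).

(b) Now let $V_t$ consist of $W_\cA$, $Y_i^{t-1}$, $Y_k(t+1),\dots,Y_k(n)$, and all of $\bH$ except $H_i(t)$. No input depends on the channel of receiver $i$, so $H_i(t)$ is independent of $(X(t),V_t)$. Put
\begin{align*}
A_t&=I\big(X(t);Y_k(t)\mid V_t\big),\\
B_t&=I\big(X(t);Y_i(t)\mid V_t,H_i(t)\big).
\end{align*}
In $h(Y_k^n|W_\cA,\bH)$, replace $Y_k(t)$ by $Y_i(t)$ successively for $t=1,\dots,n$. The differences telescope, and
\[
J(k|\cA)-J(i|\cA)=\sum_t(A_t-B_t).
\]
By (\ref{eq:tr2}), $A_t-B_t\le(N_k/N_i-1)B_t+c\,\epsilon(\rho_t)$. Also $\sum_tB_t\le J(i|\cA)$, because conditioning reduces entropy. Since $N_k/N_i\ge1$, (b) follows.
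\end{IEEEproof}

\underline{Step III:} List the receivers of $\cN$ in order of increasing antenna number, and append $k_1$ if $m\ge1$. By (A), the antenna numbers along this list do not decrease. For a receiver $k$ of the list, let $\cA$ be the set of its predecessors. Then (\ref{eq:fano}) with $S=\emptyset$ reads
\[
R_k/N_k+\bar J(k|\cA+k)\lesssim\bar J(k|\cA).
\]
Lemma \ref{lem:block}(b) links each such inequality to the next one, and (\ref{eq:single}) bounds the first. Summing, we get
\begin{equation}
\sum_{i\in\cN}\frac{R_i}{N_i}+\frac{R_{k_1}}{N_{k_1}}+\bar J(k_1|\cN+k_1)\lesssim\log(1+\rho), \label{eq:start}
\end{equation}
where the terms with $k_1$ are absent if $m=0$. This proves the theorem if $m=0$ or $k_1\in\cP$.

Now let $k_1\in\cD$. Define
\[
S_l=\cD\cap\{k_1,\dots,k_l\},\qquad \cA_l=\cN\cup\{k_1,\dots,k_l\},
\]
and $E_l=\bar J(S_l|\cA_l)$. For $l\ge2$, we have $s_l=N_{S_{l-1}}>0$. Inequality (\ref{eq:fano}) and Lemma \ref{lem:block}(a) give
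\[
R_{k_l}\lesssim(s_l+N_{k_l})E_{l-1}-\tfrac1nJ(S_{l-1}+k_l|\cA_l).
\]
If $k_l\in\cD$, the subtracted term equals $(s_l+N_{k_l})E_l$. If $k_l\in\cP$, then $S_l=S_{l-1}$, and the subtracted term is at least $s_lE_l$ because $J$ is increasing. In both cases,
\begin{equation}
\frac{R_{k_l}}{s_l+N_{k_l}}+\theta_lE_l\lesssim E_{l-1}, \label{eq:rec}
\end{equation}
where $\theta_l=1$ if $k_l\in\cD$ and $\theta_l=s_l/(s_l+N_{k_l})$ if $k_l\in\cP$.

Multiply (\ref{eq:rec}) by $\theta_2\cdots\theta_{l-1}$, sum over $l=2,\dots,m$, and add (\ref{eq:start}). The terms $E_1,\dots,E_{m-1}$ cancel, $E_m$ is nonnegative, and $R_{k_l}$ receives the weight (\ref{eq:weights}). Letting $n\to\infty$ proves Theorem \ref{thm:outer}. \hfill$\blacksquare$

\subsection{Comparison with Earlier Converses}

The case $k_l\in\cD$ of (\ref{eq:rec}) is the step of the converse in \cite{MAT}. For single antennas, Lemma \ref{lem:block}(b) is the kind of inequality proved by Davoodi and Jafar \cite{AIS}. It is derived here so that the proof is self-contained.

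For one single-antenna D receiver, the case $k_l\in\cP$ of (\ref{eq:rec}) has a counterpart for ranks, namely the Interference Decomposition Bound of \cite{LTA}. Inequality (\ref{eq:rec}) holds for all codes and for any number of D antennas, and it can be inserted at any point of the ordering.

With single antennas and $k_1\in\cD$, the weights satisfy $w_{l+1}\ge w_l/2$. Theorem \ref{thm:outer} therefore contains the bounds with weights $1,\frac12,\frac14,\frac18,\dots$ that repeated halving gives for linear schemes. It is stronger whenever a receiver follows the second D receiver in the ordering.

\section{Proof of Theorem \ref{thm:one}: One Receiver with Delayed CSIT}\label{sec:one}

\subsection{Linear Schemes}

In a linear scheme of length $L$, each receiver has its own symbols. The input $X(t)$ is a linear function of all symbols, with coefficients that depend on the available CSIT. Let $A_k$ be the matrix that maps all symbols to the noiseless outputs of receiver $k$. Let $A_k'$ be obtained from $A_k$ by deleting the columns of that receiver's own symbols.

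\begin{lemma}\label{lem:linear}
If $\operatorname{rank}A_k-\operatorname{rank}A_k'\ge m_k$ almost surely for all $k$, then $(m_k/L)_k\in\mathbf{D}$. The rank condition holds if receiver $k$ can almost surely solve its noiseless outputs for $m_k$ of its own symbols.
\end{lemma}
\begin{IEEEproof}
Divide each $X(t)$ by a known positive scalar so that its coefficient matrix has bounded norm. This does not change the ranks. Use Gaussian symbols of power proportional to $\rho$, code across repetitions of the scheme, and treat the other receivers' symbols as noise.

Given the channels, the mutual information of receiver $k$ is a nonnegative difference of two log-determinants. Its ratio to $\log\rho$ tends to $\operatorname{rank}A_k-\operatorname{rank}A_k'$. Fatou's lemma gives the claim.
\end{IEEEproof}

We therefore ignore noise from now on. By (B), the transmitter can choose matrices $B_k$, $k\in\cP$, such that $H_kB_k=I$ and $H_jB_k=0$ for $j\in\cP\setminus\{k\}$. It can also choose a matrix $B_0$ with $N_\cD$ orthonormal columns in the null space of $H_\cP$. It sends
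\begin{equation}
X=\sum_{k\in\cP}B_k\xi_k+B_0\eta. \label{eq:beams}
\end{equation}
Then receiver $k\in\cP$ observes exactly $\xi_k$.

The beams in (\ref{eq:beams}) are linearly independent. Hence, given the past and the current $H_\cP$, the coefficients of the $\xi_k$ and of $\eta$ at the D receivers have a joint density. The transmitter learns these coefficients after the slot.

If $q=0$, zero-forcing with (\ref{eq:beams}) and time sharing with the N receivers achieve $\Dout$. So let $\cD=\{0\}$, and put $\gamma_k=N_0/(N_0+N_k)$ for $k\in\cP$.

\subsection{The Corner Points}

The following scheme extends the single-antenna schemes of \cite{ATS,LTA} and the two-receiver scheme of \cite{TMTPS}.

\begin{lemma}\label{lem:corner}
For every $U\subseteq\cP$, there is a linear scheme that gives $N_k$ DoF to each $k\in U$ and $N_0\prod_{k\in U}\gamma_k$ DoF to receiver $0$.
\end{lemma}
\begin{IEEEproof}
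Set $\xi_k=0$ for $k\notin U$. The scheme has one phase for each $T\subseteq U$, and the phases are run in order of decreasing $|T|$. Phase $T$ has
\[
L_T=N_0^{|U|-|T|}\prod_{k\in T}N_k
\]
slots. The total length is $L=\prod_{k\in U}(N_0+N_k)$, and
\begin{equation}
N_0L_{T+j}=N_jL_T\quad\text{for } j\in U\setminus T. \label{eq:balance}
\end{equation}
Stack the signals of phase $T$ into vectors. Receiver $0$ observes
\[
y_T=\sum_{k\in U}G_{T,k}\xi_{T,k}+G_{T,0}\eta_T,
\]
where the matrices are block diagonal and $G_{T,0}$ is almost surely invertible.

In phase $T\ne\emptyset$, for each $k\in T$, the vectors $\xi_{T,k}$ and $\eta_{T,k}$ consist of new symbols of receiver $k$, and $\eta_T=\sum_{k\in T}\eta_{T,k}$. In phase $\emptyset$, the vector $\eta_\emptyset$ consists of the symbols of receiver $0$. In every phase, for $j\in U\setminus T$, the transmitter sends $\xi_{T,j}=v_{T+j,j}$. The vectors $v_{T,k}$, $k\in T$, are defined recursively by
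\begin{equation}
v_{T,k}=G_{T,k}\xi_{T,k}+G_{T,0}\eta_{T,k}-\!\!\sum_{j\in U\setminus T}\!\!G_{T,j}v_{T+j,k}. \label{eq:v}
\end{equation}
The vector $v_{T,k}$ has length $N_0L_T$, involves only symbols of receiver $k$, and can be computed by the transmitter after phase $T$. By (\ref{eq:balance}), all dimensions match.

Put $\Sigma_T=\sum_{k\in T}v_{T,k}$. Substitution gives
\[
y_T-\sum_{j\in U\setminus T}G_{T,j}\Sigma_{T+j}=
\begin{cases}\Sigma_T,&T\ne\emptyset,\\ G_{\emptyset,0}\eta_\emptyset,&T=\emptyset.\end{cases}
\]
So receiver $0$ computes the sums $\Sigma_T$ in order of decreasing $|T|$, and then obtains its $N_0^{|U|+1}$ symbols.

Receiver $k\in U$ observes $\xi_{T,k}$ and $v_{T,k}$ for every $T\ni k$. It solves (\ref{eq:v}) for each $\eta_{T,k}$. By (\ref{eq:balance}), it thus obtains $\sum_{T\ni k}(N_k+N_0)L_T=N_kL$ symbols.
\end{IEEEproof}

\subsection{Time Sharing}

Let $d\in\Dout$. Put $x_k=d_k/N_k$, and label $\cP$ so that $x_1\ge\dots\ge x_p$. Let $x_{p+1}=0$ and $\tau=1-\sum_{i\in\cN}d_i/N_i$. If $p\ge1$, an ordering that starts with receiver 1 shows that $x_1\le\tau$.

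Give each $i\in\cN$ a fraction $d_i/N_i$ of the time. Use Lemma \ref{lem:corner} with $U=\emptyset$ for a fraction $\tau-x_1$, and with $U=\{1,\dots,l\}$ for a fraction $x_l-x_{l+1}$, for $l=1,\dots,p$. Each $k\in\cP$ then obtains $d_k$ DoF. Summation by parts shows that receiver $0$ obtains
\[
N_0\Big(\tau-\sum_{l=1}^p(1-\gamma_l)\,x_l\prod_{j<l}\gamma_j\Big)
\]
DoF. This is at least $d_0$, by (\ref{eq:region}) for the ordering $(0,1,\dots,p)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:sum}: Several Receivers with Delayed CSIT}\label{sec:sum}

\subsection{The Upper Bounds}

By (\ref{eq:region}), a point of $\Dout$ is a convex combination of a point with $\sum_{i\in\cN}d_i\le1$ and no other DoF, and a point of the region for $\cN=\emptyset$. All the claimed upper bounds exceed $1$, so we may assume $\cN=\emptyset$. Let $x$ and $y$ be the total DoF of $\cP$ and of $\cD$. Then $x\le p$.

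For (i), take one D receiver first, then all P receivers, and then the other D receivers. Average (\ref{eq:region}) over all labelings within $\cP$ and within $\cD$. With $\beta=2^p+\sum_{j=2}^q1/j$, this gives
\[
(2^p-1)\frac{x}{p}+\beta\,\frac{y}{q}\le2^p.
\]
Use this to eliminate $y$ from $x+y$. The coefficient of $x$ becomes $1-q(2^p-1)/(p\beta)$, which is nonnegative for $q\le p$. So the maximum occurs at $x=p$, and it equals $p+q/\beta$. The lower bound in (i) is Lemma \ref{lem:corner}. For $p=q=2$, the upper bound is $22/9$.

For (iii), the orderings D,P,D,D and D,D,P,D give, after averaging,
\[
\tfrac12x+\tfrac{17}{36}y\le1,\qquad \tfrac13x+\tfrac{31}{54}y\le1.
\]
Adding $13/7$ times the first to $3/14$ times the second gives $x+y\le29/14$.

\subsection{Case of $p=q=2$}

Let $\cP=\{a,b\}$ and $\cD=\{1,2\}$. In 45 slots, we deliver 45 symbols to each of $a$ and $b$, and 10 symbols to each of receivers 1 and 2. This gives sum DoF $110/45=22/9$.

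By (\ref{eq:beams}), a slot is specified by a tuple $(\xi_a,\xi_b,\eta,\eta')$. Receivers $a$ and $b$ observe $\xi_a$ and $\xi_b$. Receiver $i\in\{1,2\}$ observes
\[
g_i\xi_a+g_i'\xi_b+h_i\eta+h_i'\eta',
\]
with new coefficients in each slot. An {\em $a$-form} is a linear combination of the symbols of $a$, and a {\em $b$-form} is defined likewise. All statements about invertibility below hold almost surely.

\underline{Stage 1:} The following nine slots create $a$-forms and $b$-forms that are known to the D receivers.

{\em Slots 1--3.} In each slot, send $(a_0,b_0,a_1+b_1,a_2+b_2)$ with six new symbols. Receiver $i$ observes $u_i+v_i$, where
\[
u_i=g_ia_0+h_ia_1+h_i'a_2,\qquad v_i=g_i'b_0+h_ib_1+h_i'b_2.
\]
The triple $(a_0,u_1,u_2)$ determines $(a_0,a_1,a_2)$, and the same holds for $b$.

{\em Slots 4--5.} There is one slot for each $i$. Let $j$ be the other D receiver, and let $u^l+v^l$, $l=0,1,2$, be the three sums that receiver $i$ has observed. Send $(u^0,v^0,u^1,v^2)$. Receiver $i$ subtracts $g_i'(u^0+v^0)+h_i'(u^2+v^2)$ from its output and learns the $a$-form
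\[
\sigma_a=(g_i-g_i')u^0+h_iu^1-h_i'u^2.
\]
From its three sums, it then also learns the $b$-form $\sigma_b$ that is the same combination of $v^0,v^1,v^2$. Receiver $j$ observes $u^*+v^*$, where
\[
u^*=g_ju^0+h_ju^1,\qquad v^*=g_j'v^0+h_j'v^2.
\]
The triple $(u^0,u^*,\sigma_a)$ determines $(u^0,u^1,u^2)$, and $(v^0,v^*,\sigma_b)$ determines $(v^0,v^1,v^2)$. Each D receiver now knows $u^*$ plus some $b$-form, and $v^*$ plus some $a$-form. Those added forms involve only symbols of slots 1--3.

{\em Slots 6--9.} There is one slot for each of the two forms $u^*$ and the two forms $v^*$. For $u^*$, send $(u^*,b_0,b_1,b_2)$ with three new symbols of $b$. Each D receiver cancels $u^*$ using the sum that it knows, and so learns a $b$-form. Given $b_0$ and the symbols of slots 1--3, these two $b$-forms determine $b_1$ and $b_2$. For $v^*$, exchange the roles of $a$ and $b$.

These nine slots use 15 symbols of $a$. Receiver $a$ has observed nine forms, and it can recover all 15 symbols once it gets six {\em outstanding} forms. Three of these are known to receiver 1 and three to receiver 2: each knows its $\sigma_a$ and two forms from slots 6--9. The same holds for $b$.

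Run Stage 1 three times. After 27 slots, each D receiver knows nine outstanding $a$-forms and nine outstanding $b$-forms.

\underline{Stage 2:} For each $i$, use five slots of the form $(\sigma,\sigma',m,m')$. Here $\sigma$ and $\sigma'$ are an outstanding $a$-form and an outstanding $b$-form known to receiver $i$, and $m,m'$ are new symbols of receiver $i$. This delivers $\sigma$ and $\sigma'$ to $a$ and $b$. Receiver $i$ can solve for $m$ and $m'$ once it also has the output of the other D receiver in that slot.

Pair the five slots of receiver 1 with the five slots of receiver 2. As in \cite{MAT}, add the two overheard outputs in each pair, and call the sums $z_1,\dots,z_5$. Each D receiver knows one term of each sum. It therefore remains to deliver $z_1,\dots,z_5$ to both.

\underline{Stage 3:} Each D receiver still knows four outstanding $a$-forms and four outstanding $b$-forms. For single antennas and $U=\{a,b\}$, the scheme of Lemma \ref{lem:corner} has four slots and uses only the beams of $\xi_a$, $\xi_b$ and $\eta$. It delivers four arbitrary inputs to each of $a$ and $b$, and it lets its D receiver cancel them in the last slot. We run it twice, with $\eta=0$ in the last slot.
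\begin{itemize}
\item In the first run, receiver 2 acts as receiver $0$, and the inputs are the outstanding forms known to receiver 1. The beam of $\eta'$ carries $z_1,z_2,z_3,z_4$.
\item In the second run, the roles of receivers 1 and 2 are exchanged. The beam of $\eta'$ carries $z_1,z_2,z_3,z_5$.
\end{itemize}
Receiver 1 knows all inputs of the first run, so it obtains $z_1,\dots,z_4$ there. It removes $z_1,z_2,z_3$ from the second run, cancels the inputs in the last slot, and obtains $z_5$. Receiver 2 obtains $z_1,z_2,z_3,z_5$ from the second run, and then $z_4$ from the first.

Receivers $a$ and $b$ now have all their outstanding forms. The three stages take $27+10+8=45$ slots, which proves (ii).

\subsection{Case of $p=1$ and $q=3$}

Let $\cP=\{a\}$ and $\cD=\{1,2,3\}$. A slot is now a tuple $(\xi_a,\eta_1,\eta_2,\eta_3)$. Each block of the scheme has 31 slots, in three stages.

\underline{Stage 1:} In each of seven slots, send four new symbols of $a$. The three overheard forms, together with $\xi_a$, determine these symbols. So each D receiver knows seven outstanding $a$-forms.

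\underline{Stage 2:} Let $z$ be a symbol from the previous block that all D receivers want, with $z=0$ in the first block. For each $i\in\cD$, use one slot to send three outstanding forms known to receiver $i$, with $\eta_3=z$. Receiver $i$ obtains $z$ in its own slot.

After removing $z$, each $j\ne i$ learns a combination of the three forms. These two combinations replace $\eta_1$ and $\eta_2$ as outstanding forms. Now each pair of D receivers shares two outstanding forms, and each D receiver knows four further ones.

\underline{Stage 3:} On the beams of $\eta_1,\eta_2,\eta_3$, run the three-user scheme of \cite{MAT}, with outstanding forms on the beam of $\xi_a$.
\begin{itemize}
\item Each D receiver has four slots. Each slot carries three of its symbols and an outstanding form that it knows. For each pair of receivers, add the outputs that they overheard from each other's slots. This gives four sums per pair.
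\item Each pair has two slots. Each slot carries two of its sums and an outstanding form that both members know. The pair needs the output of the third receiver in that slot.
\item Group these six outputs into two triples, with one output from each pair. Two generic combinations of a triple let every receiver recover the whole triple. Three of the four combinations are sent in three slots, and the fourth is the symbol $z$ of the next block.
\end{itemize}
The overheard outputs contain multiples of $\xi_a$. The receivers that need an output know the corresponding $\xi_a$, so they can remove it.

A block has $7+3+12+6+3=31$ slots. It delivers 28 symbols to $a$ and 12 to each D receiver. One extra slot completes the last block. As the number of blocks grows, the sum DoF tends to $64/31$, which proves (iii). \hfill$\blacksquare$

\section{Conclusion}\label{sec:end}

Localizing the input in a cube lets a bound at the receivers with delayed CSIT be transferred to a receiver with any CSIT. The resulting outer bound determines the DoF region of the three-user single-antenna BC under every hybrid CSIT pattern. Under conditions (A) and (B), it also determines the region for any number of multi-antenna receivers when at most one supplies delayed CSIT, and it gives the sum DoF $22/9$ for PPDD. We do not know whether the bound is tight for every pattern. The smallest open cases are the full region of PPDD and the sum DoF of PDDD.

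\appendix[Proof of Lemma \ref{lem:loc}]

Let $\mu$ be the conditional law of $X$ given $V$, and write $I=I(X;Y|V,H)$. Note that $I\le N\log(1+\rho)$.

{\em A collision bound.} Given $(V,H)$, the density of $Y$ is
\[
f(y)=\pi^{-N}\int e^{-\|y-Hx'\|^2}\mu(dx').
\]
For a fixed vector $\Delta$, we have $H\Delta+Z\sim\mathcal{CN}(0,(1+\|\Delta\|^2)I_N)$, and so
\[
\E\,e^{-\|H\Delta+Z\|^2}=(2+\|\Delta\|^2)^{-N}.
\]
Apply Jensen's inequality to $h(Y|V,H)=\E[-\log f(Y)]$, averaging over $(H,Z)$ with $(X,V)$ fixed. This gives
\begin{equation}
I\ge\E[-\log\Phi]-N\log e, \label{eq:coll}
\end{equation}
where
\[
\Phi=\int\big(2+\|X-x'\|^2\big)^{-N}\mu(dx').
\]

{\em Choice of the cube.} Let $Q_j$ be the dyadic cube of scale $j$ that contains $X$. Let $Q_j^+$ be the union of $Q_j$ and its neighbors of the same scale. This union consists of $9^M$ cubes and contains the ball of radius $2^j$ about $X$. Split the integral $\Phi$ into the ball of radius $1$ and the shells $2^{j-1}<\|X-x'\|\le2^j$, $j\ge1$. Then
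\begin{equation}
\Phi\le4^N\sum_{j\ge0}4^{-Nj}\mu(Q_j^+). \label{eq:shell}
\end{equation}
Almost surely $\mu(Q_j)>0$ for all $j$. Put $\kappa_j=\mu(Q_j^+)/\mu(Q_j)$. Each cube lies in $9^M$ of the enlarged cubes, so $\E\kappa_j\le9^M$.

Let $\alpha_j=1/((j+1)(j+2))$, so that $\sum_{j\ge0}\alpha_j=1$. Define $r$ as the smallest $j$ that maximizes $4^{-Nj}\mu(Q_j)/\alpha_j$. A maximizer exists because this sequence tends to zero. Set $Q=Q_r$. From (\ref{eq:shell}),
\[
\Phi\le4^N\,\frac{4^{-Nr}\mu(Q)}{\alpha_r}\sum_{j\ge0}\alpha_j\kappa_j.
\]
By Jensen's inequality, $\E\log\sum_j\alpha_j\kappa_j\le M\log9$. Substituting in (\ref{eq:coll}), we obtain
\begin{equation}
\E\Big[2Nr+\log\frac1{\mu(Q)}-\log\frac1{\alpha_r}\Big]\le I+c. \label{eq:key}
\end{equation}

{\em Proof of (\ref{eq:loc1}).} We have $\log(1/\alpha_r)\le r+2$ and $\mu(Q)\le1$. Hence (\ref{eq:key}) implies $\E r\le N\log(1+\rho)+c$, and therefore
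\begin{equation}
\E\log\frac1{\alpha_r}\le2\log(\E r+2)\le c\,\epsilon(\rho). \label{eq:scale}
\end{equation}
Given $V$, assign the mass $\alpha_j\mu(C)$ to each dyadic cube $C$ of scale $j$. This is a probability distribution on the set of all dyadic cubes. By Gibbs' inequality,
\[
\mathsf{H}(Q|V)\le\E\Big[\log\frac1{\mu(Q)}+\log\frac1{\alpha_r}\Big].
\]
Together with (\ref{eq:key}) and (\ref{eq:scale}), this gives (\ref{eq:loc1}).

{\em Proof of (\ref{eq:loc2}).} The cube $Q$ is a function of $(X,V)$, and $(Q,V)$ is independent of $H$. By the chain rule and (\ref{eq:cube}),
\begin{align*}
I&=I(Q;Y|V,H)+I(X;Y|Q,V,H)\\
&\le\mathsf{H}(Q|V)-\mathsf{H}(Q|V,H,Y)+2N\E r+c.
\end{align*}
Comparing this with (\ref{eq:loc1}) gives (\ref{eq:loc2}). \hfill$\blacksquare$

\end{document}
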